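\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{re}{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\def\GA{{\mathbb G}_a}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathcal E}}
\def\OX{\overline{X}}

\begin{document}
\title[Flexibility of total coordinate spaces]{On flexibility of total coordinate spaces of Mukai's blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{p,q,r}$ be the blow-up of $(\PP^{r-1})^{p-1}$ at $q+r$ points in general position. Its Cox ring is known to be finitely generated exactly when $1/p+1/q+1/r>1$. We prove that in all these cases the total coordinate space is flexible. This extends to every dimension a theorem of Micha{\l}ek, Perepechko and S\"u{\ss} on del Pezzo surfaces. We also find all orbits of the special automorphism group: the singular locus is an explicit finite union of tori, and it is fixed pointwise. For an arbitrary triple $(p,q,r)$ we prove infinite transitivity on an explicit open subset of the spectrum of the Cox ring. This applies to the counterexamples of Nagata and Mukai to Hilbert's fourteenth problem.
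\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero, with additive group $\GA$. Actions of $\GA$ on an affine variety $Y$ correspond to locally nilpotent derivations of $\KK[Y]$. Together they generate the group $\SAut(Y)$ of special automorphisms.

The variety $Y$ is {\it rigid} if this group is trivial. It is {\it flexible} if the velocity vectors of $\GA$-actions span the tangent space at each regular point. In dimension at least two, flexibility is equivalent to infinite transitivity of $\SAut(Y)$ on the regular locus \cite{AFKKZ}. It is strictly stronger than the existence of an open orbit \cite{Ko,Ga2}.

Total coordinate spaces, that is, spectra of Cox rings, form a natural class in which to study these properties. For rational varieties with a torus action of complexity one they are trinomial varieties. Gaifullin \cite{Ga} classified rigid trinomial hypersurfaces and found five families of flexible ones. He also showed that some trinomial hypersurfaces are neither rigid nor flexible. See \cite{CGS,Pe} for recent work in this direction.

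Less is known in higher complexity. If a complete variety is covered by affine spaces, then special automorphisms act infinitely transitively on its universal torsor \cite{APS}. But the torsor is usually a proper subset of the regular locus of the total coordinate space. Micha{\l}ek, Perepechko and S\"u{\ss} \cite{MPS} reached the remaining regular points for del Pezzo surfaces.

The subject of this paper is the family
$$
X_{p,q,r}=\text{the blow-up of }(\PP^{r-1})^{p-1}\text{ at }q+r\text{ points in general position},
$$
introduced by Mukai \cite{Mu2}. Here $p,r\geq2$, $q\geq1$, and $(p,r)\neq(2,2)$. The Weyl group of the T-shaped diagram $T_{p,q,r}$ acts on the Picard group of $X_{p,q,r}$. The Cox ring is finitely generated if and only if the triple is {\it Platonic}, that is,
\begin{equation}\label{plat}
\frac1p+\frac1q+\frac1r>1,
\end{equation}
see \cite{Mu2,Mu3} and \cite[Theorem~1.3]{CT}. The Platonic triples give the non-toric del Pezzo surfaces and the blow-ups of $\PP^n$ at $n+2$ or $n+3$ points, of $\PP^3$ at seven points, and of $\PP^4$ at eight points. They also give blow-ups of products, such as $(\PP^2)^4$ at five points and $\PP^4\times\PP^4$ at seven points.

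Our main result, Theorem~\ref{main}, says that {\it the total coordinate space of $X_{p,q,r}$ is flexible for every Platonic triple}. More precisely, its regular locus is covered by principal open subsets isomorphic to $\KK^{pr}\times(\KK^\times)^q$. The union of these charts is defined for every triple. In Theorem~\ref{trans} we prove infinite transitivity on this union without assuming finite generation. In the last section we describe the singular locus in the Platonic case and show that $\SAut$ fixes it pointwise, see Theorem~\ref{orb}.

The idea of inverting the section of an exceptional divisor and passing to the blow-down comes from the surface case \cite{BP,MPS}. There one can use the known generators of the Cox ring to see that such localizations cover everything except the vertex. We need no generators. Proposition~\ref{finite} shows by one induction, for all Platonic triples, that the Cox ring is a finite module over the subalgebra generated by the sections of the Weyl translates of an exceptional divisor.

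We do not obtain a flexibility criterion for arbitrary total coordinate spaces. In particular, our method does not cover points in special position, see Question~\ref{qu}.

\section{Derivations}

Let $R$ be a commutative $\KK$-domain, possibly not finitely generated. By a {\it point} of $\Spec R$ we mean a $\KK$-algebra homomorphism $R\to\KK$. A derivation $\partial$ of $R$ is {\it locally nilpotent} (an LND) if each element is killed by some power of $\partial$. Such a derivation defines automorphisms $\exp(s\partial)$, $s\in\KK$. We write $\SAut(R)$ for the group generated by all these automorphisms. The intersection of the kernels of all LNDs is the {\it Makar-Limanov invariant} $\mathrm{ML}(R)$. If $\partial$ is an LND and $\partial(h)=0$, then $h\partial$ is an LND as well.

An action is {\it infinitely transitive} if, for each $m$, it is transitive on $m$-tuples of distinct points.

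\begin{theor}\cite[Theorem~0.1]{AFKKZ}\label{afkkz}
Let $Y$ be an irreducible affine variety with $\dim Y\geq2$. Then flexibility of $Y$, transitivity of $\SAut(Y)$ on $Y^{\mathrm{reg}}$, and infinite transitivity of $\SAut(Y)$ on $Y^{\mathrm{reg}}$ are equivalent.
\end{theor}

The following standard argument does not require finite generation.

\begin{lem}\label{gen}
Let $\mathbf y=(y_1,\ldots,y_m)$ be a tuple of points of $\Spec R$, and let $F_1,\ldots,F_n\in R^{\otimes m}$. Suppose that each $F_i$ is nonzero at some element of the $\SAut(R)$-orbit of $\mathbf y$. Then all $F_i$ are nonzero at one and the same element of this orbit.
\end{lem}
\begin{proof}
Choose $\gamma_i\in\SAut(R)$ with $F_i(\gamma_i\mathbf y)\neq0$ and write each $\gamma_i$ as a product of exponentials. Concatenating these products gives a family
$$
\gamma(s)=\exp(s_1\partial_1)\cdots\exp(s_l\partial_l),\qquad s\in\KK^l,
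$$
that contains every $\gamma_i$. Each $F_i(\gamma(s)\mathbf y)$ is a nonzero polynomial in $s$, hence so is their product.
\end{proof}

\section{Cox rings of blow-ups}

Let $X$ be a smooth projective variety whose Picard group is free of finite rank. Its Cox ring is
$$
R(X)=\bigoplus_{D\in\Pic X}H^0(X,D).
$$
This ring is factorial, whether or not it is finitely generated, and the canonical section of a prime divisor is a prime element \cite{EKW,ADHL}. The torus $\TT$ with character group $\Pic X$ acts on $\Spec R(X)$. Since $R(X)_0=\KK$, this action has a unique fixed point, at which all homogeneous elements of nonzero degree vanish. We call it the {\it vertex}.

\begin{lem}\label{loc}
Let $\pi\colon X\to X'$ be the blow-up of a point, $\dim X'\geq2$, and let $x$ be the canonical section of the exceptional divisor $E$. Then $R(X)[x^{-1}]$ is the Laurent polynomial ring $R(X')[x^{\pm1}]$.
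\end{lem}
\begin{proof}
We have $\Pic X=\pi^*\Pic X'\oplus\ZZ E$. For $m\geq0$,
$$
H^0(X,\pi^*D+mE)=H^0(X',D)\,x^m.
$$
For $m<0$, multiplication by $x^{-m}$ embeds the left-hand side in $H^0(X',D)$. Thus $R(X')[x]\subseteq R(X)\subseteq R(X')[x^{\pm1}]$. The grading shows that $x$ is transcendental over $R(X')$.
\end{proof}

Fix $p,q,r$ as in the introduction and put $N=q+r$. Let $r\leq k\leq N$. A configuration $a=(a_1,\ldots,a_k)$ of points of $(\PP^{r-1})^{p-1}$ is {\it linearly general} if the projections of any $r$ of its points to any factor are linearly independent. Let $X_k(a)$ be the blow-up at these points, $R_k(a)$ its Cox ring, and $\OX_k(a)=\Spec R_k(a)$. We denote the vertex by $o_k$ and often omit $a$.

The Picard group of $X_k$ has a basis $H_1,\ldots,H_{p-1},E_1,\ldots,E_k$, where $H_i$ is the hyperplane class of the $i$th factor and $E_j$ is the exceptional class over $a_j$. Following \cite{Mu2}, put
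$$
(H_i,H_j)=r-1-\delta_{ij},\qquad (H_i,E_j)=0,\qquad (E_i,E_j)=-\delta_{ij}.
$$
The classes
\begin{equation}\label{roots}
E_j-E_{j+1},\qquad H_{i+1}-H_i,\qquad H_1-E_1-\ldots-E_r
\end{equation}
have square $-2$. Let $W_k$ be the group generated by the reflections $D\mapsto D+(D,\alpha)\alpha$ in these classes. For $k>r$ it is the Weyl group of $T_{p,k-r,r}$. We regard $W_k$ as a subgroup of $W_N$ fixing $E_{k+1},\ldots,E_N$. The group $W_N$ is finite exactly when (\ref{plat}) holds.

The variety $X_r$ is toric. Indeed, one can choose homogeneous coordinates $(z_{i1}:\ldots:z_{ir})$ on the $i$th factor so that $a_j$, $j\leq r$, projects to the $j$th coordinate point. Hence
\begin{equation}\label{toric}
R_r=\KK[T_{ij}\mid 0\leq i\leq p-1,\ 1\leq j\leq r],
\end{equation}
where
$$
\deg T_{0j}=E_j,\qquad \deg T_{ij}=H_i-\sum_{l\leq r,\ l\neq j}E_l\quad\text{for }i\geq1.
$$

Let us recall how the reflections are realized geometrically in \cite{Mu2}. The first two kinds of classes in (\ref{roots}) correspond to renumbering the points and the factors. The last one corresponds to the Cremona transformation
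$$
z_{1j}\mapsto 1/z_{1j},\qquad z_{ij}\mapsto z_{ij}/z_{1j}\quad(i\geq2).
$$
In the coordinates (\ref{toric}) it interchanges $T_{0j}$ and $T_{1j}$ for all $j$. So it is a birational self-map of $X_r$ that is an isomorphism in codimension one and is biregular on the open torus. The points $a_{r+1},\ldots,a_k$ lie in this torus. Replacing them by their images gives a new configuration $b$, and $X_k(b)$ is isomorphic to $X_k(a)$ in codimension one.

\begin{de}
A configuration is {\it in general position} if it is linearly general and remains so after any sequence of these operations.
\end{de}

Up to projective transformations of the factors, the result of such a sequence depends only on the corresponding element of $W_k$. So general position is a nonempty open condition if $W_k$ is finite. Otherwise it excludes countably many proper closed subsets, and it can be satisfied, for example, when $\KK$ is uncountable. Forgetting the last point preserves general position. From now on all configurations are in general position.

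Varieties isomorphic in codimension one have isomorphic Cox rings. Thus Mukai's construction has the following consequence.

\begin{prop}\cite{Mu2}\label{weyl}
For every $a$ and every $w\in W_k$ there are a configuration $b$ in general position and an isomorphism $R_k(b)\to R_k(a)$ that maps the component of degree $D$ onto the component of degree $wD$ for all $D$.
\end{prop}

Put $\EE_k=W_kE_k$. By Proposition~\ref{weyl}, for $E\in\EE_k$ the component of $R_k$ of degree $E$ is spanned by a single prime element $x_E$. We call the elements $x_E$ {\it Weyl sections} and abbreviate $x_{E_j}$ to $x_j$. We have $\EE_{k-1}\subseteq\EE_k$, and the embedding $R_{k-1}\subseteq R_k$ takes Weyl sections to Weyl sections. The Weyl sections of $R_r$ are the variables $T_{ij}$, and $T_{0j}=x_j$.

Repeated use of Lemma~\ref{loc} gives
\begin{equation}\label{prod}
\{y\in\OX_N\mid x_{k+1}(y)\cdots x_N(y)\neq0\}\cong\OX_k\times(\KK^\times)^{N-k}.
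\end{equation}

\begin{de}
For $w\in W_N$, the {\it chart} $C_w\subseteq\OX_N$ is the principal open subset defined by $x_{wE_{r+1}}\cdots x_{wE_N}\neq0$. The union of all charts is denoted by $U$.
\end{de}

By (\ref{toric}), (\ref{prod}) and Proposition~\ref{weyl}, each chart is isomorphic to $\KK^{pr}\times(\KK^\times)^q$.

\section{Infinite transitivity}

In this section the triple $(p,q,r)$ is arbitrary and $R=R_N$. For a $q$-element subset $I\subset\{1,\ldots,N\}$ put $x_I=\prod_{j\in I}x_j$. Since $W_N$ contains all permutations of the $E_j$, the algebra $R[x_I^{-1}]$ is the coordinate ring of a chart. In particular, it is finitely generated.

\begin{lem}\label{ext}
Let $\partial$ be an LND of $R[x_I^{-1}]$ with $\partial(x_I)=0$. For all sufficiently large $M$, the derivation $x_I^M\partial$ restricts to an LND of $R$.
\end{lem}
\begin{proof}
The elements $x_1,\ldots,x_N$ are pairwise non-associated primes of the factorial ring $R$, and each of them is absent from some $x_{I'}$. Therefore
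$$
R=\bigcap_{I'}R[x_{I'}^{-1}],
$$
where $I'$ runs over the $q$-element subsets. The derivation $\partial$ extends to $R[x_I^{-1},x_{I'}^{-1}]$. For large $M$, the derivation $x_I^M\partial$ sends a finite generating set of $R[x_{I'}^{-1}]$ into this algebra, and so preserves it. There are finitely many $I'$, hence $x_I^M\partial$ preserves $R$ for large $M$. It is locally nilpotent because $\partial(x_I)=0$.
\end{proof}

The chart $C_{\mathrm{id}}$ has coordinates $T_{ij}$ and $x_{r+1}^{\pm1},\ldots,x_N^{\pm1}$. Lemma~\ref{ext} gives LNDs of $R$ of the form
$$
\xi_{ij}=(x_{r+1}\cdots x_N)^M\frac{\partial}{\partial T_{ij}},\qquad 0\leq i\leq p-1,\quad 1\leq j\leq r.
$$
Put $\partial_1=\xi_{01}$. Renumbering the points, we obtain for each $j=1,\ldots,N$ an LND $\partial_j$ of $R$ with the following properties: $\partial_j(x_l)=0$ for $l\neq j$, and $\partial_j(x_j)$ is a monomial in the $x_l$ with $l\neq j$.

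\begin{theor}\label{trans}
Let $(p,q,r)$ be arbitrary. Any $m$-tuple of distinct points of $U$ can be sent to any other such $m$-tuple by an element of $\SAut(R)$. In particular, $\mathrm{ML}(R)=\KK$.
\end{theor}
\begin{proof}
Let $C^\circ\subseteq C_{\mathrm{id}}$ be the subset where $x_1\cdots x_N\neq0$.

{\it Step 1. The set $U$ lies in one orbit.} The flows of the $\xi_{ij}$ act transitively on each fibre of $C_{\mathrm{id}}\to(\KK^\times)^q$. In particular, they move any point of $C_{\mathrm{id}}$ into $C^\circ$. At a point of $C^\circ$, the flow of $\partial_j$ can give $x_j$ any nonzero value while keeping the other $x_l$ unchanged. Hence $C_{\mathrm{id}}$ lies in one orbit. By Proposition~\ref{weyl}, the same holds for every chart. Any two charts meet, since $R$ is a domain.

{\it Step 2. Separation of two points.} Let $y\neq y'$ be points of $U$ and let $1\leq j\leq N$. We claim that $x_j(\gamma y)\neq x_j(\gamma y')$ for some $\gamma\in\SAut(R)$. By Step~1 and Lemma~\ref{gen} we may assume that $y,y'\in C^\circ$.

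Suppose that $x_l(y)=x_l(y')$ for all $l$. Then some coordinate $T_{in}$ with $i\geq1$ separates the two points. The flow of the LND $T_{in}\partial_1$ changes $x_1$ at $y$ and at $y'$ with different speeds. A general element of this flow keeps both points in $C^\circ$ and makes their values of $x_1$ different.

So we may assume that $x_l(y)\neq x_l(y')$ for some $l$. If $l=j$, we are done. Otherwise the flow of $(x_l-x_l(y))\partial_j$ fixes $y$ and changes the value of $x_j$ at $y'$. This proves the claim.

{\it Step 3. Interpolation.} Let $(y_1,\ldots,y_m)$ and $(y_1',\ldots,y_m')$ be tuples of distinct points of $U$. By Steps~1 and~2 and Lemma~\ref{gen}, we may assume that both tuples lie in $C^\circ$ and that each $x_j$ takes $m$ distinct values on each tuple.

Fix $j$ and choose $l\neq j$. For a polynomial $h$ in one variable, the automorphism $\exp(h(x_l)\partial_j)$ adds $h(x_l)\partial_j(x_j)$ to $x_j$ and fixes the other $x_n$. The values $x_l(y_s)$ are distinct and $\partial_j(x_j)$ does not vanish on $C^\circ$. So we can choose $h$ such that the new value of $x_j$ at $y_s$ equals $x_j(y_s')$ for all $s$. The new tuple still satisfies our assumptions. After doing this for $j=1,\ldots,N$, we have $x_j(y_s)=x_j(y_s')$ for all $j$ and $s$.

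Finally, for $i\geq1$ the automorphism $\exp(h(x_N)\xi_{ij})$ changes only the coordinate $T_{ij}$ on $C_{\mathrm{id}}$. The same interpolation makes these coordinates agree one at a time. Then the two tuples coincide.

An element of $\mathrm{ML}(R)$ is constant on $C_{\mathrm{id}}$, and so it belongs to $\KK$.
\end{proof}

\begin{ex}\label{nag}
Let $p=2$. Consider Nagata's action of $\GA^N$ on $\KK[x_1,\ldots,x_N,u_1,\ldots,u_N]$ given by $x_j\mapsto x_j$, $u_j\mapsto u_j+t_jx_j$. By \cite{Mu1}, the ring $R$ is the algebra of invariants of the $q$-dimensional subgroup formed by the linear relations between vectors representing $a_1,\ldots,a_N$. For $(q,r)=(13,3)$ this is Nagata's counterexample to Hilbert's fourteenth problem, and for $(q,r)=(3,6)$ it is Mukai's counterexample. Theorem~\ref{trans} applies to both rings.
\end{ex}

\section{Flexible total coordinate spaces}

In the rest of the paper the triple $(p,q,r)$ is Platonic. Then the sets $\EE_k$ are finite. Let $S_k\subseteq R_k$ be the subalgebra generated by the Weyl sections. It can be smaller than $R_k$, as it is for del Pezzo surfaces of degree one \cite{BP}.

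\begin{prop}\label{finite}
For $r\leq k\leq N$, the ring $R_k$ is a finite $S_k$-module. The vertex $o_k$ is the only common zero of the Weyl sections on $\OX_k$.
\end{prop}
\begin{proof}
We prove the first assertion by induction on $k$, for all configurations at once. For $k=r$ we have $S_r=R_r$ by (\ref{toric}).

Let $k>r$. By Lemma~\ref{loc} and the induction hypothesis, the ring $R_k[x_k^{-1}]=R_{k-1}[x_k^{\pm1}]$ is finite over $S_{k-1}[x_k^{\pm1}]$. Hence it is finite over the larger ring $S_k[x_k^{-1}]$. The isomorphisms of Proposition~\ref{weyl} identify the sets of Weyl sections up to scalars. It follows that
\begin{equation}\label{locfin}
R_k[x_E^{-1}]\ \text{ is finite over }\ S_k[x_E^{-1}]\quad\text{for every }E\in\EE_k.
\end{equation}

In particular, the field of fractions of $R_k$ is a finite extension of that of $S_k$. Let $B$ be the integral closure of $S_k$ in this field. The algebra $S_k$ is finitely generated, so $B$ is a normal finitely generated algebra, finite over $S_k$. Since $R_k$ is normal, $B\subseteq R_k$. By (\ref{locfin}),
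$$
B[x_E^{-1}]=R_k[x_E^{-1}]\qquad\text{for every }E\in\EE_k.
$$
The Weyl sections generate $S_k$, so their common zero set in $\Spec B$ is a fibre of the finite morphism $\Spec B\to\Spec S_k$. This set is finite, while $\dim B=pr+k-r\geq2$. Normality of $B$ now gives
$$
B=\bigcap_{E\in\EE_k}B[x_E^{-1}]=\bigcap_{E\in\EE_k}R_k[x_E^{-1}]\supseteq R_k.
$$
Thus $R_k=B$, and the induction is complete.

The common zero set of the Weyl sections on $\OX_k$ is finite and invariant under the connected group $\TT$. So it consists of fixed points, and the only fixed point is $o_k$.
\end{proof}

\begin{re}
The proof does not use finite generation of $R_k$, and so it recovers this known fact.
\end{re}

The next lemma relies on a trinomial relation between Weyl sections.

\begin{lem}\label{tang}
Let $r<k\leq N$. Then $\dim T_y\OX_k<\dim T_{o_k}\OX_k$ for every point $y\neq o_k$. In particular, $o_k$ is a singular point.
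\end{lem}
\begin{proof}
By Propositions~\ref{finite} and~\ref{weyl} we may assume that $x_k(y)\neq0$.

Let $\mathfrak m$ be the ideal of the vertex. No Weyl section lies in $\mathfrak m^2$. Indeed, its homogeneous component is one-dimensional, so otherwise it would be a product of two elements of $\mathfrak m$, although it is prime. Weyl sections have distinct degrees, hence they are linearly independent in $\mathfrak m/\mathfrak m^2$. Complete them to a minimal homogeneous generating system of $R_k$. This gives a closed embedding $\OX_k\subseteq\KK^e$ with $e=\dim T_{o_k}\OX_k$, in which the Weyl sections are among the coordinates.

Put $D=H_1-E_1-\ldots-E_{r-2}$. The sections of $D$ are the linear forms on the first factor that vanish at $a_1,\ldots,a_{r-2}$, so $\dim H^0(X_k,D)=2$. For $j=r-1,r,k$ the class $D-E_j$ belongs to $\EE_k$. Let $v_j$ be its Weyl section. By unique factorization, the three elements $x_jv_j$ of $H^0(X_k,D)$ are pairwise non-proportional. After rescaling the $v_j$ we obtain
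$$
x_{r-1}v_{r-1}+x_rv_r+x_kv_k=0.
$$
This equation involves six distinct coordinates of $\KK^e$. Its partial derivative with respect to $v_k$ does not vanish at $y$. Therefore $\dim T_y\OX_k<e$.
\end{proof}

\begin{lem}\label{alt}
Let $y\in\OX_N\setminus U$. After applying an isomorphism from Proposition~\ref{weyl}, the point $y$ lies in the subset $\{o_k\}\times(\KK^\times)^{N-k}$ of {\rm(\ref{prod})} for some $k$ with $r<k\leq N$.
\end{lem}
\begin{proof}
Take the least $k\geq r$ for which there is $w\in W_N$ such that $x_{wE_j}(y)\neq0$ for all $j>k$. Such a $k$ exists because the condition is empty for $k=N$. We have $k>r$, since $y\notin U$. By Proposition~\ref{weyl} we may assume that $w=\mathrm{id}$. Write $y=(y',c)\in\OX_k\times(\KK^\times)^{N-k}$.

If $y'\neq o_k$, then Proposition~\ref{finite} gives $u\in W_k$ with $x_{uE_k}(y')\neq0$. The element $u$ fixes $E_{k+1},\ldots,E_N$. Hence $x_{uE_j}(y)\neq0$ for all $j>k-1$, contrary to the choice of $k$.
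\end{proof}

\begin{theor}\label{main}
Let $(p,q,r)$ be a Platonic triple and let $\OX=\OX_N$ be the total coordinate space of $X_{p,q,r}$. Then

1) $\OX^{\mathrm{reg}}=U$, so the regular locus is covered by principal open subsets isomorphic to $\KK^{pr}\times(\KK^\times)^q$;

2) the variety $\OX$ is flexible, and $\SAut(\OX)$ acts on $\OX^{\mathrm{reg}}$ infinitely transitively.
\end{theor}
\begin{proof}
The charts are smooth. Every point outside $U$ is singular by Lemmas~\ref{alt} and~\ref{tang}. This proves 1). Now 2) follows from Theorems~\ref{trans} and~\ref{afkkz}.
\end{proof}

\begin{ex}
Let $r\geq3$ and $1/q+1/r>1/2$. By Example~\ref{nag}, the algebra of invariants of a general $q$-dimensional subgroup for Nagata's action on $\KK^{2(q+r)}$ has a flexible spectrum. These are all the pairs $(q,r)$ with $r\geq3$ for which this algebra is finitely generated.
\end{ex}

\section{Singular points and orbits}

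It remains to study the action of $\SAut(\OX)$ outside the open orbit. For $r<k\leq N$, let $\mathcal J_k$ be the collection of all sets $w\{E_{k+1},\ldots,E_N\}$, $w\in W_N$. Thus $\mathcal J_N=\{\varnothing\}$. For $J\in\mathcal J_k$ put
$$
O_J=\{y\in\OX\mid x_E(y)\neq0\text{ for }E\in J,\ \ x_E(y)=0\text{ for }E\in\EE_N\setminus J\}.
$$

\begin{theor}\label{orb}
Let $(p,q,r)$ be a Platonic triple.

1) The singular locus of $\OX$ is the disjoint union of the sets $O_J$, where $J\in\mathcal J_k$ and $r<k\leq N$. In particular, it has dimension $q-1$.

2) For $J\in\mathcal J_k$, the set $O_J$ is a $\TT$-orbit of dimension $N-k$. It has a neighbourhood isomorphic to $\OX_k(b)\times O_J$, for some configuration $b$ in general position, in which it is the subset $\{o_k\}\times O_J$. The number of these orbits is
$$
\frac{|W_N|}{|W_k|\,(N-k)!}.
$$

3) The $\SAut(\OX)$-orbits are the regular locus and the individual singular points. The group $\Aut(\OX)$ has finitely many orbits.
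\end{theor}
\begin{proof}
Let $J=\{E_{k+1},\ldots,E_N\}$. We claim that $O_J=\{o_k\}\times(\KK^\times)^{N-k}$ in (\ref{prod}). The inclusion from left to right follows from Proposition~\ref{finite}. Conversely, a homogeneous element of $R_N$ is the product of a homogeneous element $g\in R_k$ and a Laurent monomial in $x_{k+1},\ldots,x_N$. If it is nonzero at a point $(o_k,c)$, then $g$ is a constant. A prime element of this form is proportional to one of $x_{k+1},\ldots,x_N$. This proves the claim.

Together with Proposition~\ref{weyl} and Lemmas~\ref{tang} and~\ref{alt}, the claim gives 1) and the description of $O_J$ in 2).

To count the orbits we may assume that $k<N$. The class $E_{k+1}+\ldots+E_N$ is orthogonal to all simple roots (\ref{roots}) except $E_k-E_{k+1}$. So its stabilizer in the finite reflection group $W_N$ is generated by the other simple reflections. It is the direct product of $W_k$ and the group of permutations of $J$. This group preserves $J$, hence it is the stabilizer of $J$. The formula follows.

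Let us prove 3). Consider an orbit $L$ of a $\GA$-action that lies in the singular locus. Since $L$ is irreducible, some $O_{J'}$ contains a dense open subset of $L$. Let $y\in L$, and suppose that $y\in O_J$ with $J\in\mathcal J_k$. Then $y$ belongs to the closure of $O_{J'}$, so $J\subseteq J'$. Thus $O_{J'}$ lies in the neighbourhood $\OX_k(b)\times O_J$ defined by $x_E\neq0$, $E\in J$.

If $J\neq J'$, then by Lemma~\ref{tang} the tangent spaces of $\OX$ at points of $O_{J'}$ have smaller dimension than $T_y\OX$. This is impossible, because this dimension is constant along $L$. Hence $L\subseteq O_{J'}$. Every morphism from $\GA$ to a torus is constant, so $L$ is a point. Therefore $\SAut(\OX)$ fixes all singular points. By Theorem~\ref{main}, the regular locus is one orbit. Finally, the group generated by $\SAut(\OX)$ and $\TT$ has finitely many orbits by 1) and 2).
\end{proof}

\begin{ex}
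Let $X=X_{2,3,5}$ be the blow-up of $\PP^4$ at eight points. The groups $W_8$, $W_7$, $W_6$ have types $\mathrm E_8$, $\mathrm D_7$, $\mathrm A_6$. The total coordinate space is a flexible variety of dimension $13$. Its singular locus consists of the vertex, $2160$ one-dimensional $\TT$-orbits and $69120$ two-dimensional ones.
\end{ex}

For points in special position, a class in $\EE_N$ can be represented by a reducible divisor, and Proposition~\ref{weyl} is no longer available. So our argument leaves the following question open.

\begin{quest}\label{qu}
Let $X$ be the blow-up of $(\PP^{r-1})^{p-1}$ at an arbitrary finite set of points, and suppose that its Cox ring is finitely generated. Is the total coordinate space of $X$ flexible?
\end{quest}

\end{document}
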